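\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\x{{\bf x}} \def\y{{\bf y}}
\def\nn{{\mathbb N}} \def\zz{{\mathbb Z}}
\def\pp{{\mathbb P}} \def\ee{{\mathbb E}}
\def\AA{{\mathcal A}} \def\BB{{\mathcal B}}
\def\HH{{\mathcal H}} \def\II{{\mathcal I}}
\def\ms{\medskip\noindent}

\newtheorem{tmma}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title[Universality and absence of mixing]{Universality and absence of mixing in discrete time regulatory networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent Genes switch one another on and off through the proteins they code for, and the resulting networks allow a cell to keep time, to take decisions and to remember them. In a model of such a network the attractors represent the regimes that the cell can sustain. One wants to know how many regimes there can be, and how irregular they can be.

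\ms In a discrete time regulatory network~\cite{CFLM,LU} each unit carries a real number. This number decays at a rate $a<1$, common to all units, and is replenished by an amount which depends on the position of the regulating units with respect to some thresholds. The derivative of the resulting map is $a$ times the identity wherever it exists, so any complicated behavior must come from the discontinuities. Lima and Ugalde~\cite{LU} proved that for small $a$ the number of distinguishable orbits grows at most polynomially in time. They regarded this as a first step towards a description of the asymptotic dynamics, and they proposed, on numerical evidence, that this dynamics always reduces to finitely many periodic or quasiperiodic orbits. (Quasiperiodic orbits must be counted by families, since two uncoupled copies of an oscillator admit any phase difference.)

\ms This picture has been confirmed for typical parameters. A network with random thresholds and random initial condition almost surely approaches a periodic orbit~\cite{CMU}, and for almost every position of its discontinuities a piecewise affine contraction has a limit set made of finitely many periodic orbits~\cite{GP}; see also~\cite{JL}. On the interval there are results for all parameters. The attractor splits into finitely many periodic orbits and minimal Cantor sets~\cite{NP,CCG}, and the latter can reproduce any minimal interval exchange~\cite{Pi}. Much less is known for arbitrary thresholds in higher dimension. Regulatory networks have zero entropy~\cite{KR,CMU}. Wilder examples exist when curved discontinuities or non--conformal branches are allowed~\cite{KR,CGMU}, and the possibility of chaotic attractors for piecewise contractions is raised in~\cite{CG}.

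\ms We prove two theorems about the dynamics at arbitrary thresholds. The first shows that the picture proposed in~\cite{LU} fails, and that it fails in the regime where the polynomial bound holds. {\it There is one network in which, by adjusting a single threshold, every map of the natural numbers appears as a first return map between open sets of initial conditions} (Theorem~\ref{universal}). Any $a<1/3$ can be used. In particular a regulatory network can have infinitely many stable periodic orbits, it can have open sets of orbits which approach no periodic or quasiperiodic motion, and its asymptotic behavior can be undecidable.

\ms The second theorem identifies what survives of quasiperiodicity. {\it Whatever the thresholds, no invariant measure is mixing, apart from those carried by fixed points} (Theorem~\ref{rigid}). More precisely, in every ergodic regime which is not periodic, some non--periodic unit repeats arbitrarily long stretches of its own history after fixed delays, with a probability bounded below in terms of the number of interactions alone. This holds for all small $a$, and for all $a\in(0,1)$ outside a set of Hausdorff dimension zero.

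\ms Piecewise affine maps are known to simulate Turing machines~\cite{Mo,KCG}, and a real parameter was used as an oracle in~\cite{SS}. Those constructions recover stored digits by expanding a coordinate, which is impossible here. We store an integer as the delay between two clocks, an idea familiar from timed automata~\cite{AD}, and we operate on it through the additive relations among Fibonacci numbers. The second theorem is a higher dimensional counterpart of Katok's theorem on interval exchanges~\cite{Ka}, which has been extended to interval translations~\cite{Tr} and to subshifts of non--superlinear complexity~\cite{Cr}. It cannot be deduced from a polynomial bound, since mixing occurs at complexities arbitrarily close to linear~\cite{Cr}. Our proof compares two estimates for the logarithmic growth of the entropy of finite itineraries.

\ms Section 2 contains the definitions. In Section 3 we construct the universal network, and in Section 4 we study invariant measures. These two sections can be read independently. Section 5 gives two examples, and Section 6 lists some questions left open.

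\section{Preliminaries}

\subsection{The model}
The units are labeled $1,\ldots,d$. The {\it interaction matrix} $K$ has entries in $[0,1]$ and satisfies $\sum_iK_{i,j}=1$ for each $j$. The set of {\it arrows} is $\AA:=\{(i,j):K_{i,j}>0\}$, and we put $\rho:=\#\AA$. Each arrow $e=(i,j)$ has a sign $s_e\in\{-1,1\}$ and a threshold $T_e\in[0,1]$. At the point $\x\in[0,1]^d$ it transmits the bit
\[
\theta_e(\x):=H\big(s_e(\x_i-T_e)\big),
\]
where $H(x)=1$ for $x>0$ and $H(x)=0$ otherwise. Given a {\it contraction rate} $a\in(0,1)$, the {\it regulatory network} is the map $F:[0,1]^d\to[0,1]^d$ defined by
\begin{equation}\label{map}
F(\x)_j:=a\x_j+(1-a)u_j(\x),\qquad u_j(\x):=\sum_{e=(i,j)\in\AA}K_e\,\theta_e(\x).
\end{equation}
Along an orbit $\x^t=F^t(\x)$ we write $\theta^t:=(\theta_e(\x^t))_{e\in\AA}$ and $u_j^t:=u_j(\x^t)$. The sequence $(\theta^t)$ is the {\it itinerary}, and $u^t_j$ is the {\it input} of unit $j$ at time $t$.

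\ms The input of unit $j$ belongs to the finite set $\II_j$ of sums of entries of the $j$--th column of $K$. Let $\delta$ be the least distance between two distinct elements of the same $\II_j$, and let $a_0:=\delta/(1+\delta)$. For $a<a_0$ the network is coordinatewise injective in the sense of~\cite{LU}, and by Theorem 3.1 of that paper it has $O(t^d)$ itineraries of length $t$.

\subsection{The asymptotic behavior}
The {\it discontinuity set} is
\[
\Delta:=\{\x:\ \x_i=T_e\text{ for some }e=(i,j)\in\AA\}.
\]
A {\it sink} is a periodic orbit disjoint from $\Delta$. It attracts a neighborhood of itself and it persists under small changes of the parameters. An orbit is {\it asymptotically periodic} if $|\x^{t+p}-\x^t|\to0$ for some $p\geq1$. In that case the inputs are eventually periodic, since they take finitely many values and $(1-a)u_j^t=\x_j^{t+1}-a\x_j^t$. A sequence of points is {\it uniformly recurrent} if it visits every neighborhood of each of its terms with bounded gaps. Periodic and quasiperiodic motions have this property.

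\ms An $F$--invariant Borel probability $\mu$ is {\it mixing} if $\mu(B\cap F^{-t}B')\to\mu(B)\mu(B')$ for all Borel sets $B,B'$. By a {\it box} we mean a product of closed intervals of positive length. Finally, $\nn=\{0,1,2,\ldots\}$.

\section{Main Result}

\noindent Let $R:=\{\x\in[0,1]^d:\x_1>2/3\}$ be the region where the first unit is expressed.

\begin{tmma}[Universality]\label{universal}
There exist an interaction matrix $K$ with entries in $\{0,1/2,1\}$, signs $s$, and an arrow $e_*$ with the following property. For each $a\in(0,1/3)$ one can fix the thresholds $T_e$, $e\neq e_*$, and pairwise disjoint sets $U_0,U_1,\ldots\subset R$, each a nonempty finite union of boxes, so that for every partial map $\varphi:\nn\to\nn$ there is a value of $T_{e_*}$ for which the following holds for all $n\in\nn$ and $\x\in U_n$.
\begin{itemize}
\item[1)] If $\varphi(n)$ is defined, then the orbit of $\x$ returns to $R$, and its first return lies in $U_{\varphi(n)}$.
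\item[2)] If $\varphi(n)=n$, then the orbit of $\x$ converges to a sink which meets $U_n$ and no other $U_m$.
\item[3)] If $\varphi(n)$ is undefined, then the orbit of $\x$ never returns to $R$ and is not asymptotically periodic.
\end{itemize}
If $a$ is rational and $\varphi$ is partial recursive, then all thresholds can be taken to be computable real numbers, and a rational point of $U_n$ can be computed from $n$.
\end{tmma}

\noindent For this matrix $a_0=1/3$, so all these networks have polynomial complexity.

\begin{corollary}\label{consequences}
For each $a\in(0,1/3)$ there is a regulatory network which has infinitely many sinks, and also a box of initial conditions whose orbits are asymptotic to no uniformly recurrent sequence. For each rational $a\in(0,1/3)$ there is a network with computable parameters for which no algorithm decides whether the orbit of a given rational point is asymptotically periodic.
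\end{corollary}

\subsection{Prerequisites}
Fix $a\in(0,1/3)$. Our networks are made of two kinds of units.

\ms A {\it gate} receives one arrow, or two arrows of weight $1/2$, and all its outgoing arrows have threshold $2/3$. If all the bits it receives at time $t$ equal $1$, then at time $t+1$ it lies in $G_1:=[1-a,1]$. Otherwise it lies in $G_0:=[0,(1+a)/2]$. We say accordingly that its {\it value} is $1$ or $0$. The point $2/3$ lies strictly between $G_0$ and $G_1$, so an outgoing arrow transmits the value or its negation, depending on its sign. Thus gates perform copy, negation and conjunction in one time step, and every Boolean map is computed by a circuit of gates arranged in layers.

\ms A {\it register} receives two positive arrows of weight $1/2$ from gates, and has a single outgoing arrow, which is positive. We measure its state and its threshold in the coordinate $y=2x/(1-a)$. Then $y^{t+1}=ay^t+z$, where $z\in\{0,1,2\}$ is the sum of the two bits received, and
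\begin{equation}\label{Y}
0\leq y\leq Y:=\frac{2}{1-a},\qquad aY<1,\qquad 2+aY=Y.
\end{equation}

\ms A {\it controller} for $r$ registers consists of a finite set $Q$ of states, a subset $Q_0$ of {\it reporting} states, and a rule which assigns to each $(q,b)\in Q\times\{0,1\}^r$ a new state $q'$ and digits $z_1,\ldots,z_r\in\{0,1,2\}$.

\begin{lemma}\label{controller}
For each controller there are an integer $L\geq2$ and a signed graph made of gates and $r$ registers, both independent of $a$, and pairwise disjoint boxes $\Gamma_q$, $q\in Q$, in the gate coordinates, with the following property. Let the registers have any thresholds $\tau_j\in[1,Y]$. Suppose that at time $0$ the gates lie in $\Gamma_q$ and the registers are at $y_j\neq\tau_j$, and put $b_j:=H(y_j-\tau_j)$. Then at time $L$ the gates lie in $\Gamma_{q'}$ and the registers are at $a^Ly_j+z_j$. Moreover, for $0\leq t<L$ we have $\x^t\notin\Delta$, the symbol $\theta^t$ depends only on $(q,b)$, and $\x^t\in R$ if and only if $t=0$ and $q\in Q_0$.
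\end{lemma}

\begin{proof}
Code the states by distinct nonzero binary vectors $v(q)$ whose first entry is $1$ exactly when $q\in Q_0$. Let $\Psi$ be a Boolean map which sends the zero vector to the zero vector, and sends $(v(q),b)$ to $v(q')$ followed by $r$ pairs of bits with sums $z_1,\ldots,z_r$.

Take a layer $0$ of gates, one for each entry of $v$, the first being unit $1$. Add layers $1,\ldots,L-1$ which compute $\Psi$. Layer $1$ copies the values of layer $0$ and the bits of the registers, and each further layer reads only the preceding one. The last layer feeds layer $0$ and the registers through positive arrows. The {\it rest value} of a gate is its value when the circuit is evaluated on the zero vector. It equals $0$ in layers $0$ and $L-1$. Let $\Gamma_q$ be the box where layer $0$ has value $v(q)$ and all other gates have their rest values.

By induction on $t$, at time $1\leq t\leq L-1$ layer $t$ holds the corresponding stage of the computation of $\Psi(v(q),b)$, all other layers are at rest, and the registers are at $a^ty_j$. Indeed, $a^ty_j<1\leq\tau_j$ by~(\ref{Y}), so at these times the registers transmit $0$. At time $L$ the result has been delivered to layer $0$ and to the registers, and the other layers are at rest. All the claims follow.
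\end{proof}

\ms Put $\lambda:=a^L$. To a word $z_1\ldots z_n$ over $\{0,1,2\}$ we associate the interval
\[
[z_1\ldots z_n]:=\sum_{l=1}^nz_l\lambda^{l-1}+\lambda^n[0,Y].
\]
Writing the digit $z$ in a register sends $[w]$ onto $[zw]$. By~(\ref{Y}), the intervals $[w0],[w1],[w2]$ are contained in $[w]$, are disjoint, and occur in this order. Consequently, if $\tau=\sum_{l\geq1}z'_l\lambda^{l-1}$ and $z_1\ldots z_n\neq z'_1\ldots z'_n$, then $[z_1\ldots z_n]$ lies strictly on one side of $\tau$, and the side is given by the lexicographic order of the two words. A register therefore compares its own history, read backwards, with a fixed sequence.

\ms The fixed sequences will be Sturmian. For $\alpha\in[1/2,1)$ and $n\geq1$ let
\[
c_n=c_n(\alpha):=\lfloor(n+1)\alpha\rfloor-\lfloor n\alpha\rfloor\in\{0,1\},
\]
so that $c_1=1$. Let $f_0=1$, $f_1=2$, $f_{k+1}=f_k+f_{k-1}$ be the Fibonacci numbers. The next lemma belongs to the classical theory of Sturmian words~\cite[Chapter 2]{Lo}; we include a proof.

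\begin{lemma}\label{sturm}
If $c_1\ldots c_n$ is not a palindrome, then $c_n\ldots c_1$ is lexicographically larger than $c_1\ldots c_n$ when $c_{n+1}=0$, and smaller when $c_{n+1}=1$. If $\alpha=(\sqrt5-1)/2$ and $m\geq2$, then $c_1\ldots c_{m-2}$ is a palindrome if and only if $m$ is a Fibonacci number.
\end{lemma}

\begin{proof}
Let $m=n+2$ and $D_k:=\sum_{l=1}^k(c_{n+1-l}-c_l)$ for $0\leq k\leq n$. The sums telescope to
\[
D_k+c_{n+1}=\lfloor m\alpha\rfloor-\lfloor(m-k-1)\alpha\rfloor-\lfloor(k+1)\alpha\rfloor=H\big(\{(k+1)\alpha\}-\{m\alpha\}\big),
\]
where braces denote fractional parts. Hence every nonzero $D_k$ is positive if $c_{n+1}=0$ and negative if $c_{n+1}=1$, which gives the first claim.

Let $\alpha=(\sqrt5-1)/2$. The word is a palindrome exactly when $D_k$ does not depend on $k$. This happens exactly when $m$ is a {\it record}, meaning that $\{m\alpha\}$ is larger than all, or smaller than all, of the numbers $\{j\alpha\}$ with $1\leq j<m$. We have $f_k\alpha\equiv(-1)^{k+1}\alpha^{k+2}$ modulo $1$. By the best approximation property of convergents, $\|j\alpha\|\geq\alpha^{k+2}$ for $1\leq j<f_{k+1}$, where $\|\cdot\|$ is the distance to $\zz$. So each $f_k$ with $k\geq1$ is a record. If $f_k<m<f_{k+1}$ were a record, then $m\alpha$ would lie in the open arc around $0$ bounded by $f_{k-1}\alpha$ and $f_k\alpha$. This arc has length $\alpha^k$, so $\|(m-f_k)\alpha\|<\alpha^k$. That is impossible, because $1\leq m-f_k<f_{k-1}$.
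\end{proof}

\ms A {\it timer machine} consists of a finite control, some of whose states are reporting, and finitely many timers. Each timer has an {\it age} $m\geq1$. One timer is the {\it oracle} and the others are {\it alarms}. An alarm {\it rings} when its age is a Fibonacci number. The operation of the machine depends on a parameter $\alpha\in[1/2,1)$. At each step the control observes
\begin{itemize}
\item[--] the number $\min(m,3)$ for every timer,
\item[--] which alarms are ringing,
\item[--] the letter $c_{m-1}(\alpha)$, if the oracle has age $m\geq2$.
\end{itemize}
It then changes state and resets some of the timers. At the next step these have age $1$, and the others are one step older. A {\it configuration} $\xi$ is a control state together with all the ages, and $\xi'$ denotes the next configuration.

\begin{proposition}[Networks simulate timer machines]\label{timers}
For each timer machine there are a network of gates and registers, an integer $L$, and pairwise disjoint boxes $B_\xi$, such that $F^L$ maps $B_\xi$ into $B_{\xi'}$ by a homothety of ratio $a^L$. For $\x\in B_\xi$ and $0\leq t<L$ we have $\x^t\notin\Delta$, and $\x^t\in R$ if and only if $t=0$ and $\xi$ is reporting. If, starting from $\xi$, some alarm is reset infinitely often with unbounded gaps, then no orbit starting in $B_\xi$ is asymptotically periodic.

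The matrix and the signs depend neither on $a$ nor on $\alpha$. Only one threshold depends on $\alpha$, and $B_\xi$ does not depend on $\alpha$ when the oracle has age $1$.
\end{proposition}

\begin{proof}
For $h\in\{0,1,2\}$ let $\pi_h:\{0,1,*\}\to\{0,1,2\}$ be the bijection such that $\pi_h(*)=h$ and $\pi_h(0)<\pi_h(1)$. Each alarm is given three registers, of types $h=0,1,2$, and uses the sequence $c_n((\sqrt5-1)/2)$. The oracle is given one register, of type $1$, and uses $c_n(\alpha)$. A register of type $h$ has threshold $\sum_{n\geq1}\pi_h(c_n)\lambda^{n-1}$, which lies in $[1,Y]$ because $c_1=1$. Put
\[
w_1=w_2:=*,\qquad w_m:=c_{m-2}\ldots c_1*\quad(m\geq3).
\]
We represent a timer of age $m$ by placing its register of type $h$ in $[\pi_h(w_m)]$. This interval does not contain the threshold, since $*$ does not occur in $(c_n)$.

Let $m\geq2$. If $c_1\ldots c_{m-2}$ is not a palindrome, then by Lemma~\ref{sturm} registers of all three types transmit $1-c_{m-1}$. If it is a palindrome, then the comparison is decided between $\pi_h(*)$ and $\pi_h(c_{m-1})$, so the registers of types $0,1,2$ transmit $0$, $1-c_{m-1}$ and $1$ respectively. Hence a register of type $1$ always reveals $c_{m-1}$, and an alarm of age $m\geq2$ rings exactly when its registers of types $0$ and $2$ disagree.

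Consider the controller whose state consists of the control state of the machine and the numbers $\min(m,3)$. We have just seen that it has access to everything the machine observes. It updates its state as the machine does. In the registers of a timer it writes $\pi_h(*)$ if the timer is being reset or has age $1$, and $\pi_h(c_{m-1})$ otherwise. This preserves the representation of the ages.

Apply Lemma~\ref{controller}, and let $B_\xi$ be the product of the appropriate box $\Gamma_q$ with the intervals $[\pi_h(w_m)]$. These boxes are disjoint, since among the words $w_m$ with $m\geq3$ none is a prefix of another. A register of type $2$ receives the digit $2$ only when its alarm is reset or has age $1$. If the resets recur with unbounded gaps, its input is therefore not eventually periodic, and the orbit is not asymptotically periodic. The remaining claims are immediate from Lemma~\ref{controller} and the construction.
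\end{proof}

\subsection{Counters}\label{counters}
The sum $f_j+f_k$ is a Fibonacci number if and only if $|j-k|=1$ or $j=k=0$. Indeed, for $j\leq k$ and $k\geq1$ it lies strictly between $f_k$ and $f_{k+2}$, so the only possible value is $f_{k+1}$.

\ms A {\it counter} is a pair of alarms. A {\it round at level $k$} begins at a step where their ages are $1$ and $1+f_k$. As long as neither is reset, the ages are $m$ and $m+f_k$. By the previous remark the two alarms then ring together exactly twice, first when $m=f_{\max(k-1,0)}$ and then when $m=f_{k+1}$. If the older alarm is reset when $m=f_j$, then at the next step the ages are $1$ and $1+f_j$. A round at level $j$ begins, with the roles of the alarms exchanged. So the control has two options:
\begin{itemize}
\item[--] a {\it down round}, in which the older alarm is reset at the first coincidence, and which leads to level $\max(k-1,0)$;
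\item[--] an {\it up round}, in which the older alarm is reset at the second coincidence, and which leads to level $k+1$.
\end{itemize}
A round leading to level $j$ lasts $f_j$ steps. At the first step of a round the control can tell whether $k=0$, since this is the case when the older alarm has age $2$.

\ms A {\it counter program} is a finite program acting on finitely many variables with values in $\nn$. We allow the following instructions: increment a variable, decrement it (leaving $0$ unchanged), branch according to whether it is zero, {\it query}, and {\it report}. A query on a variable of value $k\geq1$ branches according to $c_{f_k-1}(\alpha)$. A report changes nothing.

\ms Every counter program is executed by a timer machine, as follows. Each variable is assigned a counter, which runs through an endless succession of {\it cycles}. The value of the variable is the level at the beginning of a cycle. A cycle is a single up round, or a single down round, or an {\it idle cycle}, which is an up round followed by a down round and leaves the value unchanged.

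At the beginning of each cycle the counter checks whether the current instruction concerns its variable. If not, it performs an idle cycle. If so, it executes the instruction, and the program advances when the cycle ends. An increment is an up round, and a decrement is a down round. A zero test is an idle cycle in which the answer is recorded at the first step. A query is an idle cycle too. The oracle is reset at every step, except that it is left to run during the down round of a query, until the last step of that round. During this round it has the same age as the younger alarm, so at the last step it has age $f_k$ and the control reads $c_{f_k-1}(\alpha)$. A report takes one step, and the control is in a reporting state at these steps only.

The control has to remember the current instruction, the answer to a test and, for each counter, which alarm is older, which kinds of cycle and round are in progress, whether it is executing the instruction, and whether the first coincidence has passed. This is a finite amount of information. Every cycle ends, so every instruction is executed in finite time.

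\subsection{Proof of Theorem~\ref{universal}}
We first show that $\alpha$ can carry any sequence $\omega\in\{0,1\}^\nn$. Let $N_j:=f_{5j+5}-1$. Then $N_0=12$ and $N_{j+1}\geq10N_j$, because $f_{k+5}=8f_k+5f_{k-1}\geq10f_k$. For $\alpha\in[1/2,3/4]$ we have $c_N(\alpha)=0$ if $\{N\alpha\}\in[0,1/5]$, and $c_N(\alpha)=1$ if $\{N\alpha\}\in[3/5,4/5]$. Hence every closed subinterval of $[1/2,3/4]$ of length at least $2/N_j$ contains a closed interval of length $1/(5N_j)\geq2/N_{j+1}$ on which $c_{N_j}=\omega_j$. Intersecting nested intervals, we obtain $\alpha$ such that
\begin{equation}\label{oracle}
c_{N_j}(\alpha)=\omega_j\qquad\text{for all }j\in\nn.
\end{equation}
A program thus learns $\omega_j$ by a query at the value $5j+5$.

\ms Fix a computable bijection $(n,m,l)\mapsto\langle n,m,l\rangle$ from $\nn^3$ to $\nn$. Increments, decrements and zero tests suffice to compute every recursive function~\cite{Mi}. So there is a counter program, with a single report instruction, which does the following. Starting with variables $(n,0,\ldots,0)$, it reports, and then it goes through all pairs $(m,l)$ until it finds one with $\omega_{\langle n,m,l\rangle}=1$. It then sets its variables to $(m,0,\ldots,0)$ and starts again. Take the timer machine which executes this program, and the network given by Proposition~\ref{timers}. Let $e_*$ be the arrow leaving the register of the oracle.

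\ms Let $\Xi_n$ be the set of configurations in which the program is at the report instruction, the oracle has age $1$, and the counters have values $(n,0,\ldots,0)$, each being at some step of an idle cycle. These sets are finite and nonempty. They are pairwise disjoint, because the value of an idle counter is determined by the difference of its ages and the kind of round in progress. Put $U_n:=\bigcup_{\xi\in\Xi_n}B_\xi$. These sets lie in $R$ and do not depend on $\alpha$.

\ms Given $\varphi$, choose $\omega$ such that $\varphi(n)=m$ if and only if $\omega_{\langle n,m,l\rangle}=1$ for some $l$. Choose $\alpha$ as in~(\ref{oracle}). This fixes $T_{e_*}$. If $\varphi(n)$ is defined, then the machine started in $\Xi_n$ makes its next report in $\Xi_{\varphi(n)}$, which gives 1).

If $\varphi(n)=n$, then the machine visits the finite set $\Xi_n$ infinitely often, so it reaches a configuration $\xi\in\Xi_n$ of some period $p$. The map $F^{Lp}$ is a contraction of $B_\xi$ into itself. The orbit of its fixed point avoids $\Delta$, so it is a sink, and it attracts $\x$. By 1) this sink meets $R$ only in $U_n$. This gives 2).

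If $\varphi(n)$ is undefined, then the search never ends and some counter takes unbounded values. Its alarms are reset infinitely often with unbounded gaps, which gives 3).

\ms Finally, if $\varphi$ is partial recursive, let $\omega_{\langle n,m,l\rangle}=1$ when its computation on $n$ ends with output $m$ within $l$ steps. Then $\omega$ and $\alpha$ are computable. So is the sequence $c_n(\alpha)$, by periodicity if $\alpha$ is rational and by approximation otherwise. For rational $a$ the thresholds are therefore computable, and the vertices of the boxes forming $U_n$ are rational and computable from $n$. \qed

\subsection{Proof of Corollary~\ref{consequences}}
Take $\varphi(n)=n$ for even $n$ and $\varphi(n)=n+2$ for odd $n$. The even numbers give infinitely many sinks. An orbit starting in $U_1$ visits $R$ infinitely often. The gaps between visits tend to infinity, because the passage from $U_n$ to $U_{n+2}$ includes a round of $f_{n+2}$ steps. The coordinate $\x_1^t$ lies in $G_1$ at the visits and in $G_0$ at all other times. Hence any sequence asymptotic to this orbit also enters the open set $R$ infinitely often with unbounded gaps, and is not uniformly recurrent.

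For the second claim let $\varphi(n)=n$ if the $n$--th Turing machine halts on the empty input, and leave $\varphi(n)$ undefined otherwise. The points of $U_n$ are asymptotically periodic exactly when that machine halts. \qed

\section{The invariant measures}

\noindent We now consider arbitrary networks. Let $\mu$ be an ergodic $F$--invariant Borel probability. We say that the unit $i$ is {\it periodic} if $F^p(\x)_i=\x_i$ almost everywhere for some $p\geq1$, and {\it aperiodic} otherwise. Let $\BB_i$ be the $\sigma$--algebra generated by its time series, that is, by the functions $\x\mapsto F^t(\x)_i$ with $t\geq0$.

\begin{tmma}[Absence of mixing]\label{rigid}
For each interaction matrix $K$ there is a set $E\subset[a_0,1)$ of Hausdorff dimension zero such that the following holds for every $a\in(0,1)\setminus E$, all signs and all thresholds. If $\mu$ is an ergodic invariant probability which is not carried by a periodic orbit, then there are an aperiodic unit $i$ and integers $q_n\to\infty$ such that
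\begin{equation}\label{partial}
\liminf_{n\to\infty}\mu(B\cap F^{-q_n}B)\geq2^{-100\rho}\mu(B)\qquad\text{for all }B\in\BB_i .
\end{equation}
In particular, the only mixing invariant probabilities are the Dirac masses at fixed points.
\end{tmma}

\noindent Property~(\ref{partial}) is known as {\it partial rigidity}.

\subsection{Separated networks}
Let $\Omega$ be the set of two--sided orbits $(\x^t)_{t\in\zz}$ of $F$. Along such an orbit
\begin{equation}\label{past}
\x_i^t=(1-a)\sum_{k\geq1}a^{k-1}u_i^{t-k}.
\end{equation}
We call the network {\it separated} if there is $\eta>0$ such that $|\x_i^0-\y_i^0|\geq\eta$ whenever $(\x^t),(\y^t)\in\Omega$ give different inputs to unit $i$ at time $-1$. Given $K$, we define $E$ as the set of $a\in(0,1)$ for which some choice of signs and thresholds gives a network that is not separated. For $a<a_0$ one can take $\eta=(1-a)\delta-a$, so $E\subset[a_0,1)$.

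\ms For a word $w$ over $\II_i$, let $\Phi_{w,a}$ be the increasing affine contraction by which a coordinate evolves when it receives the inputs $w$. Call $a$ {\it free} if distinct words of equal length over the same $\II_i$ give distinct maps. All but countably many $a$ are free. The following bound, which is uniform in the parameters, is of the same kind as Hypothesis (E) of~\cite{GP}.

\begin{lemma}\label{count}
Let $a_*$ be free and $\varepsilon>0$. There are an open interval $J\ni a_*$ and a constant $C$ such that at most $Ce^{\varepsilon n}$ words $\theta^0\ldots\theta^{n-1}$ occur, as $a$ ranges over $J$ and the signs, thresholds and initial condition range over all possible values.
\end{lemma}

\begin{proof}
We may fix the signs. Choose $\ell$ with $\rho\ln(2\ell)<\varepsilon\ell$. If $v,w$ are words over $\II_i$ with $vw\neq wv$, then $\Phi_{v,a_*}$ and $\Phi_{w,a_*}$ do not commute, so their fixed points differ. Hence there are an open interval $J\ni a_*$ with $\bar a:=\sup J<1$, and $\zeta>0$, such that for all $a\in J$ and all such pairs of words of length at most $\ell$, the fixed points are more than $4\zeta/(1-\bar a)$ apart.

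The functions $a\mapsto\Phi_{w,a}(x)$ are Lipschitz on $J$, uniformly in $w$ and $x\in[0,1]$. So we can split the set $J\times[0,1]^\AA$ of parameters into finitely many cells, and choose $t_0$, with the following property. For $t\geq t_0$, $e=(i,j)$ and $\theta^0\ldots\theta^{t-1}$ given, the number $\x_i^t-T_e$ varies by at most $\zeta$ over all parameters in a cell and all initial conditions. Fix a cell. Along an orbit, call a time $t\geq t_0$ {\it ambiguous} for $e$ if both values of $\theta_e^t$ can follow $\theta^0\ldots\theta^{t-1}$ for parameters in the cell. At such a time $|\x_i^t-T_e|\leq\zeta$.

Consider a block of $\ell$ consecutive times. If $w$ is the input word of unit $i$ between two successive ambiguous times of the block, then $|\Phi_{w,a}(T_e)-T_e|\leq2\zeta$, so the fixed point of $\Phi_{w,a}$ is within $2\zeta/(1-\bar a)$ of $T_e$. All these words therefore commute, and their maps have a common fixed point. Along the ambiguous times of the block $\x_i^t$ moves monotonically towards that point, so $\theta_e^t$ changes at most once. These bits are thus described by a value and a switching time, for which there are $2\ell$ choices. The other bits are determined by the past. So the cell produces at most $2^{\rho t_0}(2\ell)^{\rho\lceil n/\ell\rceil}$ words of length $n$.
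\end{proof}

\begin{proposition}\label{dimension}
The set $E$ has Hausdorff dimension zero.
\end{proposition}

\begin{proof}
We use a covering argument of a kind which is standard for self--similar sets (compare~\cite{Ho}). Fix $0<a_1<r<r'<1$. Let $g$ be a polynomial with coefficients in $[-1,1]$ and $|g(0)|\geq\delta$. Since $|g|\leq1/(1-r')$ on $|z|\leq r'$, Jensen's formula bounds the number of zeros of $g$ in $|z|<r$ by an integer $m\geq1$ independent of $g$. Divide $g$ by the Blaschke product of this disc with the same zeros. The quotient has no zeros, is bounded by $1/(1-r)$, and has modulus at least $\delta$ at the origin. By Harnack's inequality its modulus on $|z|\leq a_1$ is at least a constant $\sigma>0$ independent of $g$. Each Blaschke factor has modulus at least half the distance to its zero. Hence, for $0<h<\sigma$, the set $\{z\in[0,a_1]:|g(z)|\leq h\}$ is covered by $m$ intervals of length $4(h/\sigma)^{1/m}$.

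Let $\varepsilon$ and $J$ be as in Lemma~\ref{count}, and let $a\in E\cap J$ with $a\leq a_1$. For every $n$ there are a unit $i$ and two orbits in $\Omega$, with inputs $u$ and $\tilde u$, such that $u_i^{-1}\neq\tilde u_i^{-1}$ and $|\x_i^0-\y_i^0|\leq a^n$. The polynomial
\[
g(z):=\sum_{k=0}^{n-1}\big(u_i^{-1-k}-\tilde u_i^{-1-k}\big)z^k
\]
is of the above type, and $|g(a)|\leq2a_1^n/(1-a_1)$ by~(\ref{past}). By Lemma~\ref{count} there are $O(e^{2\varepsilon n})$ possible polynomials. Thus $E\cap J\cap(0,a_1]$ is covered by $O(e^{2\varepsilon n})$ intervals of length $O(a_1^{n/m})$, and its dimension is at most $2\varepsilon m/\ln(1/a_1)$. Countably many intervals $J$ cover all free values of $a$, so the same bound holds for $E\cap(0,a_1]$. Let $\varepsilon\to0$ and then $a_1\to1$.
\end{proof}

\ms In a separated network, two orbits can part only after one unit has received a prescribed word of inputs. For $a<a_0$ this is a symbolic form of Corollary 3.1 of~\cite{LU}.

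\begin{lemma}\label{parting}
Suppose that the network is separated. There is an integer $b\geq0$, and for each arrow $e=(i,j)$ a left--infinite word $\kappa^e$ over $\II_i$, with the following property. Let $W_n^e$ be the suffix of $\kappa^e$ of length $n\geq0$. If two orbits in $\Omega$ have the same $\theta^t$ for $-b\leq t<n$, and different $\theta_e^n$, then both satisfy $u_i^0\ldots u_i^{n-1}=W_n^e$.
\end{lemma}

\begin{proof}
Choose $b$ with $2a^b<\eta$. For two such orbits the $i$--th coordinates at time $n$ differ by at most $a^{n+b}$, and $T_e$ lies between them. So it suffices to show that, if $|\x_i^n-T_e|\leq a^{n+b}$ and $|\y_i^{n'}-T_e|\leq a^{n'+b}$ with $n\leq n'$, then the $n$ inputs of unit $i$ which precede $\x^n$ are the same as those which precede $\y^{n'}$. If the most recent disagreement occurred $k\leq n$ steps back, we would have $|\x_i^n-\y_i^{n'}|\geq\eta a^{k-1}>2a^{n+b}$, which is false. The words that arise are therefore suffixes of one left--infinite word.
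\end{proof}

\subsection{Matches}
Assume that the network is separated. Fix an arrow $e=(i,j)$ and write $u^t=u_i^t$ and $W_n=W_n^e$. Along an orbit in $\Omega$, we call $n\geq0$ a {\it match} for $e$ if $u^0\ldots u^{n-1}=W_n$. By Lemma~\ref{parting}, the matches are the only times at which $\theta_e^n$ can bring new information. We call the intervals $[2^k,2^{k+1})$, $k\in\nn$, {\it scales}. The next two lemmas show that the information gained is bounded by a constant times the number of scales containing a match, and that matches in two nearby scales force a repetition.

\ms The theorem of Fine and Wilf~\cite{FW} implies that a word of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$. We use it in the following form.
\begin{itemize}
\item[(FW)] If a word has period $p$, and contains a factor with least period $p'$ and length at least $p+p'$, then the whole word has period $p'$.
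\end{itemize}
Indeed, $p'$ must divide $p$, and the factor contains a full period of the word.

\begin{lemma}\label{code}
Let $V_e(N)$ be the string of bits $\theta_e^n$, where $n$ runs in increasing order over the matches in $[1,N)$. Let $S_e(N)$ be the number of scales which contain one of these matches. There is a prefix--free binary code in which $V_e(N)$ has length at most $36S_e(N)+1$.
\end{lemma}

\begin{proof}
Let $0=n_0<n_1<\cdots$ be the matches. If $n$ is a match and $1\leq p\leq n$, then $n-p$ is a match if and only if $u^0\ldots u^{n-1}$ has period $p$. So $p_l:=n_l-n_{l-1}$ is the least period of $u^0\ldots u^{n_l-1}$, and the sequence $(p_l)$ is nondecreasing. By (FW),
\begin{equation}\label{jump}
p_{l+1}>p_l\quad\text{implies}\quad n_l<p_l+p_{l+1}<2p_{l+1}.
\end{equation}
Group the matches $n_l\in[1,N)$ into maximal {\it runs} on which $p_l$ is constant. By~(\ref{jump}), a run has the form $n,n+p,\ldots,n+(r-1)p$ with $p\leq n<3p$, and $n$ exceeds $3/2$ times the preceding match. Thus each scale meets at most two runs. The scales met by a run are consecutive. If there are $h$ of them, then $r/3<2^h$, and so $\log_2r\leq3h$.

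Between two successive matches of a run, unit $i$ always receives the word $W_p$. Its states along the run form an orbit of the increasing map $\Phi_{W_p,a}$, so they are monotone. Hence the run contributes at most two constant blocks to $V_e(N)$.

Encode a constant block by a continuation flag, its value, and its length in self--delimiting binary form. For a block of length at most $r$ this takes at most $3+2\log_2r$ bits. Close the list of blocks with an end flag. A run costs at most $6+4\log_2r\leq18h$ bits, and the numbers $h$ add up to at most $2S_e(N)$. Assigning to each string its shortest such description gives the required code.
\end{proof}

\begin{lemma}\label{scales}
Let $\pp$ be a shift--invariant probability on $\Omega$. Suppose that $\gamma>0$ and $L_0\geq1$ satisfy
\begin{equation}\label{noecho}
\pp\big(u_i^{t+q}=u_i^t\ \text{ for all }0\leq t<L_0\big)\leq\gamma\qquad\text{for every }q\geq1.
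\end{equation}
Let $A_k$ be the event that $[2^k,2^{k+1})$ contains a match for $e$. If $2^k\geq4L_0$ and $l\geq1$, then $\pp(A_k\cap A_{k+l})\leq2^{l+2}\gamma$.
\end{lemma}

\begin{proof}
Put $n=2^k$. Suppose first that $W_n$ has a period $p\leq n/2$. If $m\in[n,2n)$ is a match, then $u^{m-n}\ldots u^{m-1}=W_n$, so $u^{t+p}=u^t$ for $t\in[m-n,m-n/2)$. This interval contains one of the five intervals $[hn/4,(h+1)n/4)$ with $0\leq h\leq4$. Hence $\pp(A_k)\leq5\gamma$.

Suppose now that $W_n$ has no such period. Let $m<m'$ be matches in the scales $k$ and $k+l$, and put $q=m'-m<2^{l+1}n$. The word $W_m$ is both a prefix and a suffix of $u^0\ldots u^{m'-1}=W_{m'}$. This has two consequences. First, $u^{t+q}=u^t$ for $0\leq t<n$. Second, $W_n$ occurs in $\kappa^e$ ending $q$ places before the end. Occurrences of $W_n$, including the final one, are more than $n/2$ apart. So the second condition confines $q$ to a set of at most $2^{l+2}$ values which does not depend on the orbit. For each of them the first condition has probability at most $\gamma$.
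\end{proof}

\subsection{Proof of Theorem~\ref{rigid}}
By Proposition~\ref{dimension} it suffices to treat separated networks. The measure $\mu$ lifts to an ergodic shift--invariant probability $\pp$ on $\Omega$, its natural extension. If the itinerary were periodic for $t\geq0$ with positive probability, then by ergodicity and~(\ref{past}) $\mu$ would be carried by a periodic orbit. So this event has probability zero. In the same way, the inputs of an aperiodic unit are periodic for $t\geq0$ with probability zero. Put $\gamma:=2^{-100\rho}$.

\ms Suppose, in order to reach a contradiction, that there is $L_0$ such that~(\ref{noecho}) holds for every aperiodic unit $i$. Let $p_0$ be a common period of the periodic units, and let $N$ be a large multiple of $4$. We estimate in two ways the Shannon entropy $\HH(\Theta_N)$, in bits, of the random word
\[
\Theta_N:=\theta^{-b}\ldots\theta^{N-1}.
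\]

\ms {\it Upper bound.} Almost surely $\Theta_N$ is determined by $\theta^{-b}\ldots\theta^{p_0}$ together with the strings $V_e(N)$ of the arrows leaving aperiodic units. Indeed, suppose that $n>p_0$ and $\theta^{-b}\ldots\theta^{n-1}$ is known. If $e$ leaves a periodic unit, then $\theta_e^n=\theta_e^{n-p_0}$. For any other arrow we can tell whether $n$ is a match. If it is, then $\theta_e^n$ is the corresponding bit of $V_e(N)$. If it is not, then $\theta_e^n$ is determined by Lemma~\ref{parting}.

Let $M:=80\rho$, and let $e$ leave an aperiodic unit. By the Bonferroni inequality and Lemma~\ref{scales}, for all large $k_0$ we have
\[
\sum_{k_0\leq k<k_0+M}\pp(A_k)\leq1+\sum_{k_0\leq k<k'<k_0+M}\pp(A_k\cap A_{k'})\leq1+M2^{M+2}\gamma\leq2.
\]
Hence $\ee S_e(N)\leq(2/M)\log_2N+O(1)$. Entropy is at most the expected length of a prefix--free code, so Lemma~\ref{code} gives
\begin{equation}\label{upper}
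\HH(\Theta_N)\leq\frac{72\rho}{M}\log_2N+O(1)=\frac9{10}\log_2N+O(1).
\end{equation}

\ms {\it Lower bound.} Suppose that $\Theta_N$ has a period $p\leq N/4$. Almost surely there is a least $n\geq-b$ with $\theta^{n+p}\neq\theta^n$, and then $n\geq3N/4$. Take an arrow $e=(i,j)$ with $\theta_e^{n+p}\neq\theta_e^n$. The unit $i$ is aperiodic, since otherwise the same disagreement would occur at time $n-p_0$. Apply Lemma~\ref{parting} to the orbit and its shift by $p$. It shows that $u_i^0\ldots u_i^{n-1}=W_n^e$, and this word has period $p$.

Let $p_e$ be the least period of $W_{N/2}^e$, a number which depends only on $e$ and $N$. Then $p_e\leq p$, and by (FW) the word $W_n^e$ has period $p_e$. Thus $u_i^{t+p_e}=u_i^t$ for $0\leq t<N/2$. By~(\ref{noecho}) this has probability at most $\gamma$ for each $e$. We conclude that, with probability at least $1-\rho\gamma$, the word $\Theta_N$ has no period $p\leq N/4$.

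A word with no such period has probability at most $4/N$, because its occurrences at $N/4$ consecutive positions are disjoint events. Therefore
\[
\HH(\Theta_N)\geq(1-\rho\gamma)\log_2(N/4).
\]
Since $\rho\gamma<1/10$, this contradicts~(\ref{upper}) for large $N$.

\ms {\it Conclusion.} There is therefore an aperiodic unit $i$ for which~(\ref{noecho}) fails for every $L_0$. By stationarity, for each $n$ there is $q_n\geq1$ such that
\[
\pp\big(u_i^{t+q_n}=u_i^t\ \text{ for all }|t|\leq n\big)>\gamma.
\]
Since $i$ is aperiodic, $q_n\to\infty$. Let $\nu$ be the law of $(u_i^t)_{t\in\zz}$ on the compact space $\II_i^\zz$. Passing to a subsequence, the joint law of this sequence and its shift by $q_n$ converges weakly to a shift--invariant measure $\hat\nu$ with both marginals equal to $\nu$. The diagonal is a decreasing intersection of clopen sets of $\hat\nu$--measure at least $\gamma$, so it has measure at least $\gamma$. The restriction of $\hat\nu$ to the diagonal projects to an invariant measure dominated by $\nu$, which by ergodicity is a multiple of $\nu$. Hence $\hat\nu(B\times B)\geq\gamma\nu(B)$ for every Borel set $B$. The joint laws converge on $B\times B$ when $B$ is clopen, and then for every Borel $B$ by approximation, since their marginals are fixed. In view of~(\ref{past}), this proves~(\ref{partial}).

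\ms The law of the time series of an aperiodic unit has no atoms, since an ergodic measure with an atom is carried by a periodic orbit. So $\BB_i$ contains a set $B$ with $0<\mu(B)<\gamma$, and for this set~(\ref{partial}) is incompatible with mixing. Finally, a mixing measure is ergodic, and a measure carried by a periodic orbit is mixing only if the period is one. \qed

\section{Examples}

\subsection{A single counter}
Infinitely many sinks can be obtained with no oracle and no program. Take one counter which performs idle cycles forever. The network of Proposition~\ref{timers} then needs only six registers, and its thresholds are $2/3$ and three explicit series in $a$ whose coefficients follow the Fibonacci word. An idle cycle at level $k$ lasts $f_{k+1}+f_k=f_{k+2}$ steps and exchanges the two alarms twice, so it ends in the configuration where it began. Hence, for every $a\in(0,1/3)$, this network has a sink of period $Lf_k$ for each $k\geq2$.

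\subsection{A weakly mixing network on two vertices}
In Theorem~\ref{rigid} mixing cannot be replaced by weak mixing. To see this we adapt the known passage from interval exchanges to piecewise contractions (see~\cite{Pi}). Let $0<\xi_1<\xi_2<1$, and let $P$ be the exchange which reverses the order of $[0,\xi_1)$, $[\xi_1,\xi_2)$ and $[\xi_2,1)$. For almost every $(\xi_1,\xi_2)$ it is minimal, and weakly mixing for Lebesgue measure~\cite{KS,AF}. Fix such a pair and $a\in(0,1/3)$. Put
\[
z(\xi):=H(\xi_1-\xi)+H(\xi_2-\xi),\qquad h(\xi):=\frac{1-a}2\sum_{k\geq1}a^{k-1}z(P^{-k}\xi).
\]
The digit $z(P^{-1}\xi)$ is the position, counted from the left, of the image interval containing $\xi$, and $P^{-1}$ is a translation on each image interval. By minimality two points $\xi<\xi'$ have different digit sequences, and at the first difference the digit of $\xi$ is the smaller one. Since $a<1/3$, the map $h$ is strictly increasing.

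Consider the network on two vertices with $K_{i,j}=1/2$, $s_{i,j}=-1$ and $T_{i,j}=h(\xi_i)$ for all $i,j$. At the point $(h(\xi),h(\xi))$ both inputs equal $z(\xi)/2$, so $F$ sends this point to $(h(P\xi),h(P\xi))$. The image of Lebesgue measure is thus a weakly mixing invariant measure for two genes which inhibit themselves and each other.

\section{Final Remarks}

\noindent The thresholds which give infinitely many sinks are exceptional, as they must be in view of~\cite{GP}. Still, any finite number of these sinks persists on an open set of parameters, and so does any finite part of the computations of Section 3. The construction also shows that polynomial complexity puts no bound on the number of components of the attractor.

\ms We have made no attempt to keep the universal network small. It would be interesting to know which graphs allow infinitely many sinks, and in particular whether circuits do.

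\ms Theorem~\ref{rigid} leaves two questions open. We do not know whether mixing can occur for $a$ in the exceptional set $E$, where different histories of a unit may lead to the same state. Also, the theorem provides one partially rigid aperiodic unit, and we do not know whether the time series of another unit, taken alone, can be mixing.

\begin{thebibliography}{99}

\bibitem{AD} R. Alur and D. Dill, A theory of timed automata, {\it Theoret. Comput. Sci.} {\bf 126} (1994), 183--235.

\bibitem{AF} A. Avila and G. Forni, Weak mixing for interval exchange transformations and translation flows, {\it Ann. of Math.} {\bf 165} (2007), 637--664.

\bibitem{CCG} A. Calder\'on, E. Catsigeras and P. Guiraud, A spectral decomposition of the attractor of piecewise contracting maps of the interval, arXiv:1903.08591.

\bibitem{CG} E. Catsigeras and P. Guiraud, Integrate and fire neural networks, piecewise contractive maps and limit cycles, arXiv:1011.1525.

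\bibitem{CGMU} E. Catsigeras, P. Guiraud, A. Meyroneinc and E. Ugalde, On the asymptotic properties of piecewise contracting maps, arXiv:1108.1501.

\bibitem{CFLM} R. Coutinho, B. Fernandez, R. Lima and A. Meyroneinc, Discrete time piecewise affine models of genetic regulatory networks, {\it J. Math. Biol.} {\bf 52} (2006), 524--570.

\bibitem{Cr} D. Creutz, Measure--theoretically mixing subshifts of minimal word complexity, arXiv:2206.10047.

\bibitem{CMU} A. Cros, A. Morante and E. Ugalde, Regulatory dynamics on random networks: asymptotic periodicity and modularity, {\it Nonlinearity} {\bf 21} (2008), 537--556.

\bibitem{FW} N. J. Fine and H. S. Wilf, Uniqueness theorems for periodic functions, {\it Proc. Amer. Math. Soc.} {\bf 16} (1965), 109--114.

\bibitem{GP} J. P. Gaiv\~ao and B. Pires, Multi--dimensional piecewise contractions are asymptotically periodic, arXiv:2405.08444.

\bibitem{Ho} M. Hochman, On self--similar sets with overlaps and inverse theorems for entropy, {\it Ann. of Math.} {\bf 180} (2014), 773--822.

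\bibitem{JL} S. Jain and C. Liverani, Piecewise contractions, arXiv:2404.02371.

\bibitem{Ka} A. Katok, Interval exchange transformations and some special flows are not mixing, {\it Israel J. Math.} {\bf 35} (1980), 301--310.

\bibitem{KS} A. Katok and A. Stepin, Approximations in ergodic theory, {\it Russian Math. Surveys} {\bf 22} (1967), no. 5, 77--102.

\bibitem{KCG} P. Koiran, M. Cosnard and M. Garzon, Computability with low--dimensional dynamical systems, {\it Theoret. Comput. Sci.} {\bf 132} (1994), 113--128.

\bibitem{KR} B. Kruglikov and M. Rypdal, A piece--wise affine contracting map with positive entropy, {\it Discrete Contin. Dyn. Syst.} {\bf 16} (2006), 393--394.

\bibitem{LU} R. Lima and E. Ugalde, Dynamical complexity of discrete--time regulatory networks, {\it Nonlinearity} {\bf 19} (2006), 237--259.

\bibitem{Lo} M. Lothaire, {\it Algebraic Combinatorics on Words}, Cambridge University Press, 2002.

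\bibitem{Mi} M. Minsky, {\it Computation: Finite and Infinite Machines}, Prentice--Hall, 1967.

\bibitem{Mo} C. Moore, Unpredictability and undecidability in dynamical systems, {\it Phys. Rev. Lett.} {\bf 64} (1990), 2354--2357.

\bibitem{NP} A. Nogueira and B. Pires, Dynamics of piecewise contractions of the interval, arXiv:1206.5676.

\bibitem{Pi} B. Pires, Symbolic dynamics of piecewise contractions, {\it Nonlinearity} {\bf 32} (2019), 4871--4889.

\bibitem{SS} H. Siegelmann and E. Sontag, Analog computation via neural networks, {\it Theoret. Comput. Sci.} {\bf 131} (1994), 331--360.

\bibitem{Tr} S. Troubetzkoy, Absence of mixing for interval translation mappings and some generalizations, arXiv:2102.05904.

\end{thebibliography}

\end{document}
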